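\documentclass[aip,amsmath,amssymb,reprint,onecolumn]{revtex4-1}
\usepackage{amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Hamiltonian quasineutral reduction of the Vlasov-Poisson system beyond all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasineutral limit of the magnetized Vlasov-Poisson system is known to be Hamiltonian. Here this is extended to nonzero Debye length $\delta$, on a torus of any dimension. The Vlasov phase space is shown to be globally a Poisson product of the quasineutral manifold with a canonical phase space of Langmuir waves. As a consequence, every correction to the quasineutral model can be placed in the Hamiltonian while the bracket stays fixed, so all truncations satisfy the Jacobi identity. For analytic data with bounded velocities, one truncation reproduces Vlasov-Poisson dynamics with error $e^{-c/\delta}$, and the Langmuir wave action is conserved to the same accuracy. The exponential order of the normal form remainder is optimal.
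\end{abstract}

\maketitle

\section{Introduction}

An electron plasma with a small scaled Debye length $\delta$ moves on two timescales. It oscillates at the plasma frequency $1/\delta$, and it evolves slowly through states that are almost neutral. At $\delta=0$ the slow motion obeys the quasineutral Vlasov-Poisson (QNVP) system, also called the kinetic incompressible Euler system. Grenier\cite{Grenier} justified this limit for analytic data, and Bian and Grenier\cite{BianGrenier} recently treated single-humped Sobolev data in one dimension.

Burby, Kaltsas, Morrison, Tassi and Throumoulopoulos\cite{BKMTT} proved that the planar magnetized QNVP system is Hamiltonian. They obtained its bracket by showing that the manifold $\Sigma$ of quasineutral states is a Poisson-Dirac submanifold (see also Ref.\,\onlinecite{PintoBurby}). A companion paper\cite{Kaltsas} treats any dimension and mobile ions, and shows that $\Sigma$ is a Poisson transversal. Both papers concern exact neutrality. Two questions about $\delta>0$ are left open in Ref.\,\onlinecite{BKMTT}. The first is how to truncate the higher-order slow dynamics without losing the Jacobi identity. The second is whether the formal $U(1)$ symmetry of the Langmuir oscillation has a momentum map.

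This Article answers both questions, with estimates. Proposition \ref{split} shows that $\Sigma$ is a global Poisson factor of the Vlasov phase space. Proposition \ref{formal} shows that the slow dynamics is Hamiltonian to all orders for the \emph{unchanged} bracket on $\Sigma$, with Hamiltonian
\begin{align}
\frac12\int |v|^2g\,dq\,dv-\frac{\delta^2}{2}\int|\nabla\varphi_g|^2\,dq+O(\delta^4).\label{slowH}
\end{align}
Here $\varphi_g$ is the potential that maintains quasineutrality. Proposition \ref{main}, the main result, replaces the formal series by an actual Poisson map and a locally well-posed Hamiltonian model with error $e^{-c/\delta}$. It also supplies the momentum map. Proposition \ref{sharp} shows that the remainder cannot be reduced below $e^{-C/\delta}$, even by non-Hamiltonian changes of variables.

Several of the ingredients have a history. In finite dimensions, Poisson structures near a transversal are described by Weinstein's splitting theorem and its extensions\cite{Weinstein,FrejlichMarcut}. The global coordinates used below come from Brenier's polar factorization\cite{Brenier}, which Brenier and Loeper\cite{BrenierLoeper} connected with the quasineutral limit. Formal symmetries and adiabatic invariants in the (pre)symplectic setting are treated in Refs.\,\onlinecite{Kruskal,BurbySquire}. Exponentially accurate averaging is due to Neishtadt\cite{Neishtadt}, and exponentially accurate symplectic slow manifolds are known when there are finitely many slow variables\cite{GelfreichLerman,KristiansenWulff}. The frequency cutoffs and $\ell^1$ Fourier norms are borrowed from normal form theory for Hamiltonian PDEs\cite{MatthiesScheel,FaouGrebert}. These theorems do not cover the present problem, in which the bracket is degenerate and the nonlinear slow vector field loses derivatives.

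\section{The magnetized Vlasov-Poisson system near quasineutrality}

\begin{definition}
Fix $d\geq1$ and give $\T^d=(\mathbb R/2\pi\mathbb Z)^d$ total measure one. Let $B$ be a smooth skew matrix field such that $\mathcal B=\frac12B_{ij}\,dq_i\wedge dq_j$ is closed. Let $\mathcal G$ be the space of gradients of smooth functions on $\T^d$, and let $\Q$ be the $L^2$-projection onto gradients. The Vlasov-Poisson (VP) system is
\begin{align}
\partial_tf+v\cdot\partial_qf+(\delta^{-1}E+Bv)\cdot\partial_vf=0,\qquad E\in\mathcal G,\qquad 1+\delta\,\nabla\cdot E=n=\int f\,dv.\label{VP}
\end{align}
Its phase space $\mathcal P$ consists of the smooth $f$ that are Schwartz in $v$, have total mass one, and satisfy $n>0$. Writing $\langle a\rangle=\int a\,g\,dv$, the quasineutral manifold is
\[
\Sigma=\{g\in\mathcal P\mid\langle1\rangle=1,\ \Q\langle v\rangle=0\}.
\]
The QNVP system on $\Sigma$ is
\[
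\partial_tg+v\cdot\partial_qg+(\nabla\varphi_g+Bv)\cdot\partial_vg=0,\qquad\nabla\varphi_g=\Q\big(\nabla\cdot\langle vv\rangle-B\langle v\rangle\big).
\]
\end{definition}

\begin{remark}
For $d=2$ this is the model of Ref.\,\onlinecite{BKMTT}, in units where $n_0=\epsilon=1$. The redundant variables used there have been eliminated by setting $g(q,v)=\varrho(q,v-\pi(q))$, with $\varrho$ normalized and centered.
\end{remark}

The VP system has Hamiltonian $H=\frac12\int|v|^2f\,dq\,dv+\frac12\int|E|^2dq$ and bracket
\[
\{F,G\}_{\rm VP}=\int f\Big\{\frac{\delta F}{\delta f},\frac{\delta G}{\delta f}\Big\}_0dq\,dv,\qquad
\{h,k\}_0=\partial_qh\cdot\partial_vk-\partial_qk\cdot\partial_vh+\partial_vh\cdot B\,\partial_vk.
\]
The single-particle bracket belongs to the symplectic form $\omega=-d(v\cdot dq)-\mathcal B$. Functional derivatives are assumed smooth, with all derivatives of polynomial growth in $v$.

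The shifts $T_\theta(q,v)=(q,v+\nabla\theta)$ are generated by the density $n$, and each of their orbits in $\{n=1\}$ meets $\Sigma$ exactly once. Reduction\cite{MarsdenRatiu} therefore gives $\Sigma$ a Poisson bracket,
\begin{align}
\{F,G\}_\Sigma=\int g\Big\{\Big(\frac{\delta F}{\delta g}\Big)^\flat,\Big(\frac{\delta G}{\delta g}\Big)^\flat\Big\}_0dq\,dv,\qquad h^\flat=h-v\cdot\Q\langle\partial_vh\rangle.\label{Dirac}
\end{align}
Here $h^\flat$ is the derivative of the shift-invariant extension. Formula \eqref{Dirac} is the Dirac bracket of the constraints defining $\Sigma$, so it is the bracket of Ref.\,\onlinecite{BKMTT} in the present variables. The QNVP Hamiltonian is $K=\frac12\int\langle|v|^2\rangle dq$. For a general Hamiltonian $G$ with $h=\delta G/\delta g$, the moments $m_\alpha=\langle v^\alpha\rangle$ evolve by
\begin{align}
\partial_tm_\alpha=-\nabla\cdot\langle v^\alpha\partial_vh^\flat\rangle+\big\langle\partial_vv^\alpha\cdot(B\,\partial_vh^\flat-\partial_qh^\flat)\big\rangle-\langle\partial_vv^\alpha\rangle\cdot\nabla\psi.\label{moments}
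\end{align}
The gradient $\nabla\psi$ is $\Q$ applied to the vector formed by the first two terms with $|\alpha|=1$.

Langmuir waves will be described by a pair $(\xi,\eta)\in\mathcal G\times\mathcal G$. Equip $\Sigma\times\mathcal G\times\mathcal G$ with the product bracket
\begin{align}
\{F,G\}=\{F,G\}_\Sigma+\frac1\delta\{F,G\}_L,\qquad\{F,G\}_L=\int\Big(\frac{\delta F}{\delta\xi}\cdot\frac{\delta G}{\delta\eta}-\frac{\delta G}{\delta\xi}\cdot\frac{\delta F}{\delta\eta}\Big)dq,\label{product}
\end{align}
and write $X_G=X_G^\Sigma+\delta^{-1}X^L_G$ for Hamiltonian vector fields. Identify $\Sigma$ with $\{\xi=\eta=0\}$. Under $\{\cdot,\cdot\}_L$, the functional $J=\frac12\int(|\xi|^2+|\eta|^2)dq$ generates a $2\pi$-periodic rotation $R_t$ of $(\xi,\eta)$. The average of $F\circ R_t$ over a period is denoted $\overline F$.

Estimates will be made in the coordinates
\[
z=\big(\xi,\eta,(m_\alpha)_{|\alpha|\ge1},B\big),\qquad y=\big(E,(M_\alpha)_{|\alpha|\geq1},B\big),\qquad M_\alpha=\int v^\alpha f\,dv.
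\]
These are subject only to linear constraints, and they may be complex. The field $B$ is included as a Casimir variable, so that every construction commutes with translations of $\T^d$. Give $\xi,\eta,E,B$ \emph{degree} one, and give $m_\alpha,M_\alpha$ degree $|\alpha|$. A \emph{mode} is a state with a single wavevector $k$ and a single degree $a$. Its \emph{weight} is $w=1+|k|+a$, where $|k|=\sum|k_i|$. Decompose $z$ into modes and set
\[
\|z\|_s=\sum_{k,a}w\,e^{sw}\,|z_{k,a}|,
\]
and likewise for $y$. Here $|\cdot|$ is the sum of the moduli of the components, except that the pair $(\xi,\eta)$ is measured in the Hermitian norm. Thus $R_t$ is an isometry.

\begin{definition}
A $\delta$-dependent map $F$ is \emph{regular} if for all $0<s'<s$ there are $\rho,\delta_0,C>0$ such that, for $\delta<\delta_0$, $F$ is holomorphic on $\|z\|_s<\rho$ and satisfies $\|F(z)\|_{s'}\leq C\|z\|_s$ there. It is \emph{negligible} if $C$ can be replaced by $Ce^{-c/\delta}$ with $c=c(s,s')>0$. For scalar $F$ the left side is $|F(z)|$. For flows the bounds must hold for $|t|\le T$, with $T=T(s,s')>0$ independent of $\delta$.
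\end{definition}

Compositions of regular maps are regular.

\begin{remark}
The small radius $\rho$ does not restrict the size of the data. Dividing each variable of degree $a$ by $V^a$, and multiplying $t$ and $\delta$ by $V$, leaves Eq.\,\eqref{VP} unchanged. For large $V$ this brings into the ball any family of data with bounded velocity support and with $f,E,B$ uniformly analytic in $q$. Langmuir oscillations with velocity amplitude of order one are allowed.
\end{remark}

A \emph{series} is a formal sum $F=\sum_{r\ge1}F^{(r)}(z,\dots,z)$ of symmetric multilinear maps defined on finite sums of modes. Its \emph{terms} are the values $F^{(r)}(e_1,\dots,e_r)$ on modes. The weight $W$ and the degree of a term are the sums of the weights and of the degrees of the $e_l$. Discarding all terms with $W>N$ leaves a polynomial $F^{\le N}$ in finitely many Fourier coefficients. Finally, $\mathcal F_j$ denotes the space of translation-invariant scalar series whose terms all have degree $j+2$.

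\section{Global splitting of the Hamiltonian structure}

This Section constructs an exact change of variables from $(g,\xi,\eta)$ to $f$. Let $\mathcal U=\{\xi\in\mathcal G\mid I+\delta D\xi>0\}$, and write $(x,p)$ for the arguments of $g$. For $\xi\in\mathcal U$ put
\begin{gather*}
\M=(I+\delta D\xi)^{-1},\qquad A=\delta\int_0^1(I+t\delta D\xi)\,B(x+t\delta\xi)\,\xi\,dt,\qquad b=\delta\int_0^1t\,B(x+t\delta\xi)\,\xi\,dt,\\
S_\xi(x,p)=\big(x+\delta\xi,\ \M(p+A)\big).
\end{gather*}
Define
\begin{align}
\Gamma(g,\xi,\eta)=(S_\xi\circ T_\theta)_*g,\qquad\text{where}\qquad\Q\big[\M(\langle p\rangle+\nabla\theta+A)-b\big]=\eta.\label{Gamma}
\end{align}
Since $\M$ is symmetric and positive, the equation for $\theta$ is elliptic and determines $\nabla\theta$ uniquely.

\begin{proposition}\label{split}
For every $\delta>0$, the map $\Gamma:\Sigma\times\mathcal U\times\mathcal G\to\mathcal P$ is a bijection that restricts to the identity on $\Sigma$ and satisfies
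\[
\{F\circ\Gamma,G\circ\Gamma\}=\{F,G\}_{\rm VP}\circ\Gamma.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{split}]
Rescaling $\xi$ reduces to $\delta=1$. We show (A) that $\Gamma$ is bijective, (B) that $S_\xi$ is symplectic with explicit generators, and (C) that brackets are preserved.

(A) We use the following theorem of Cordero-Erausquin\cite{Cordero}. Given two smooth positive probability densities on $\T^d$, there is exactly one $\xi\in\mathcal U$ such that the diffeomorphism $\id+\xi$ pushes the first to the second. Given $f$, apply this to the densities $1$ and $n$. Then $g'=(S_\xi^{-1})_*f$ has density one, so $g'=(T_\theta)_*g$ for a unique $g\in\Sigma$, with $\nabla\theta=\Q\int p\,g'dp$. Finally $\eta$ is read off from Eq.\,\eqref{Gamma}. If $f\in\Sigma$ this procedure gives $(f,0,0)$.

(B) For $\zeta\in\mathcal G$ let $\partial_\zeta$ denote the $\xi$-derivative in the direction $\zeta$, and set
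\[
\kappa[\zeta]=\big(\M(p+A)-b\big)\cdot\zeta(x).
\]
Let $\xi$ range over a finite-dimensional affine family. Regard $S$ as a map on $(x,p,\xi)$-space, and $\kappa$ as a one-form on that space with only $\xi$-components. Since $\mathcal B$ is closed, the homotopy formula for $q_t=x+t\xi(x)$ gives
\[
q_1^*\mathcal B-q_0^*\mathcal B=-d\int_0^1(B(q_t)\xi)\cdot dq_t\,dt=-d(A\cdot dx+b\cdot d_\xi q_1).
\]
Also $S^*(v\cdot dq)=(p+A)\cdot dx+\M(p+A)\cdot d_\xi q_1$. Hence $S^*\omega=\omega-d\kappa$. In particular each $S_\xi$ is symplectic.

Let $Y_\zeta=(dS_\xi)^{-1}\partial_\zeta S_\xi$. The vector $(-Y_\zeta,\zeta)$ is annihilated by $dS$, so it lies in the kernel of $\omega-d\kappa$. Pairing it with vectors that have no $\xi$-component shows that $Y_\zeta$ is the Hamiltonian vector field of $\kappa[\zeta]$. This is the first of the identities
\begin{align}
\partial_\zeta(h\circ S_\xi)=\{h\circ S_\xi,\kappa[\zeta]\}_0,\qquad\{\kappa[\zeta_1],\kappa[\zeta_2]\}_0+\partial_{\zeta_1}\kappa[\zeta_2]-\partial_{\zeta_2}\kappa[\zeta_1]=0.\label{MC}
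\end{align}
The second follows by pairing $(-Y_{\zeta_1},\zeta_1)$ with $(-Y_{\zeta_2},\zeta_2)$.

(C) Brackets depend only on differentials, so it suffices to treat $F_i=\int h_i\,\Gamma(g,\xi,\eta)$ for $i=1,2$. Put $g'=(T_\theta)_*g$ and $k_i=h_i\circ S_\xi$. At the point under consideration, define $\zeta_i\in\mathcal G$ by the elliptic equation $\Q\M\zeta_i=\Q\int g'\partial_pk_i\,dp$. With $\kappa_i=\kappa[\zeta_i]$ this says
\begin{align}
\Q\int g'\,\partial_p(k_i-\kappa_i)\,dp=0.\label{stationary}
\end{align}
The equation for $\theta$ is equivalent to $\int g'\kappa[\zeta]=\int\eta\cdot\zeta$ for all $\zeta\in\mathcal G$. Holding $\zeta_i$ fixed, we therefore have at every point
\[
F_i=\int g\,(k_i-\kappa_i)\circ T_\theta\,dx\,dp+\int\eta\cdot\zeta_i\,dx.
\]
By Eq.\,\eqref{stationary}, the right side is stationary in $\theta$ at the given point. Thus
\[
\Big(\frac{\delta F_i}{\delta g}\Big)^\flat=(k_i-\kappa_i)\circ T_\theta,\qquad\frac{\delta F_i}{\delta\eta}=\zeta_i,\qquad\partial_\zeta F_i=\int g'\big(\{k_i,\kappa[\zeta]\}_0-\partial_\zeta\kappa_i\big).
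\]
Since $T_\theta$ is symplectic, Eq.\,\eqref{product} becomes
\[
\{F_1,F_2\}=\int g'\Big(\{k_1-\kappa_1,k_2-\kappa_2\}_0+\{k_1,\kappa_2\}_0-\{k_2,\kappa_1\}_0+\partial_{\zeta_1}\kappa_2-\partial_{\zeta_2}\kappa_1\Big).
\]
By Eq.\,\eqref{MC} this equals $\int g'\{k_1,k_2\}_0=\int f\{h_1,h_2\}_0$.
\end{proof}

\begin{remark}
The same proof splits the two-species phase space of Ref.\,\onlinecite{Kaltsas}. There $\Sigma$ is defined by $n_e=n_i>0$ and a divergence-free current. Let $T_\theta$ shift the momenta of the two species oppositely. Let $S_\xi$ act on the electrons alone, so that $\kappa=0$ for the ions. Define $\theta$ by $\int g'\kappa[\zeta]=\int\eta\cdot\zeta$. Then $\id+\delta\xi$ is the map from $n_i$ to $n_e$, the elliptic equations acquire the positive weight $n_i$, and integrals are summed over species, with opposite signs in Eq.\,\eqref{stationary}.
\end{remark}

\section{Hamiltonian formulation beyond leading order}

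In the split variables the slow bracket does not depend on $\delta$, and perturbation theory can be carried out by Poisson transformations. The first result is algebraic. It applies to all smooth states, including those with Maxwellian tails.

\begin{proposition}\label{formal}
There are unique $\chi_j,Z_j\in\mathcal F_j$, $j\geq1$, with $\overline{\chi_j}=0$ and $\overline{Z_j}=Z_j$, such that $\chi=\sum_j\delta^{j+1}\chi_j$ satisfies
\begin{align}
\exp(\{\cdot,\chi\})(H\circ\Gamma)=J+K+\sum_{j\geq1}\delta^jZ_j\label{NF}
\end{align}
to all orders in $\delta$. Each of them is a finite real expression built from the variables, their derivatives and $\Q$. Moreover,
\[
Z_1=\int\eta\cdot\Big(\tfrac12B\xi-\langle v\rangle\cdot\nabla\xi\Big)dq,\qquad Z_2|_\Sigma=-\frac12\int|\nabla\varphi_g|^2dq,\qquad Z_j|_\Sigma=0\quad(j\text{ odd}).
\]
\end{proposition}

\noindent A rotation-invariant functional has no term linear in $(\xi,\eta)$. So $\Sigma$ is invariant in the new variables, and the motion on it is generated by $\{\cdot,\cdot\}_\Sigma$ and $K+\sum_j\delta^{2j}Z_{2j}|_\Sigma$. This is Eq.\,\eqref{slowH}. Truncating this Hamiltonian has no effect on the Jacobi identity. The next result selects a truncation and bounds its error.

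\begin{proposition}\label{main}
There is $c_0=c_0(d)>0$ with the following property. Put $N=c_0/\delta$ and
\[
H_*=J+K+\sum_{j\geq1}\delta^jZ_j^{\le N}.
\]
This sum is finite, and $\{J,H_*\}=0$. There is a regular Poisson map $\Phi:z\mapsto y$, which is real, commutes with translations and has a regular inverse, such that:
\begin{itemize}
\item[(i)] $H\circ\Phi-H_*$ and $X_H\circ\Phi-d\Phi\cdot X_{H_*}$ are negligible;
\item[(ii)] the VP flow $\phi_t$ and the flow $\phi^*_t$ of $H_*$ are regular, and $\phi_t\circ\Phi-\Phi\circ\phi_t^*$ is negligible;
\item[(iii)] with $\mathcal J=J\circ\Phi^{-1}$, the $U(1)$ action $\Phi\circ R_t\circ\Phi^{-1}$ has momentum map $\delta\,\mathcal J$, and $\{\mathcal J,H\}_{\rm VP}$ is negligible.
\end{itemize}
In particular, let $g(t)$ be the solution of Hamilton's equations for $\{\cdot,\cdot\}_\Sigma$ and $H_*|_\Sigma$ with initial state in the ball $\|z\|_s<\rho$. Then for $|t|\le T$, $\Phi(g(t),0,0)$ stays within $Ce^{-c/\delta}$, in the norm $\|\cdot\|_{s'}$, of the VP solution with the same initial value.
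\end{proposition}

\noindent The final result shows that the bound on the vector field in (i) is optimal up to the value of $c$. It assumes no Hamiltonian structure.

\begin{proposition}\label{sharp}
Set $B=0$. Let $\Phi$ be any regular map with a regular inverse. Let $Y$ be any vector field tangent to $\Sigma$ such that $\delta\,Y$ is regular. Suppose both commute with translations. Then for $0<s'<s$ and small $\rho>0$ there is $C$ such that, for all small $\delta$,
\[
\sup_{\|z\|_s<\rho}\big\|X_H(\Phi(z))-d\Phi(z)\cdot Y(z)\big\|_{s'}\geq e^{-C/\delta}.
\]
\end{proposition}

The proofs use norms that count derivatives, in which the perturbation series becomes geometric. Call a state-valued series \emph{triangular} if each term of weight $W$ is a sum of modes of weight at most $W$. This holds whenever the series commutes with translations and each term has degree at least that of its value. All maps and vector fields in the proofs of Propositions \ref{formal} and \ref{main} are of this kind.

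Scalar series modulo terms of weight above a given bound form a finite-dimensional algebra. Triangular maps act on it by substitution, and a triangular vector field acts by the derivation $L_XF=dF\cdot X$. Consequently flows exist uniquely as series, and a map that intertwines two vector fields up to a given weight intertwines their flows up to that weight.

For a scalar or triangular series and an integer $i$, define
\[
[F]_i=\sum_{r\geq1}r\,\sup\frac{\|F^{(r)}(e_1,\dots,e_r)\|_0}{W^i}.
\]
The supremum runs over \emph{unit} modes, meaning $\|e_l\|_0=1$, or equivalently $|e_l|=1/w_l$. For scalars $\|\cdot\|_s$ means the modulus.

\begin{lemma}\label{calculus}
Let $X$ be a triangular vector field, let $\sigma>0$, and let $\|z\|_{s+\sigma}\le1$.
\begin{itemize}
\item[(a)] $[L_XF]_{i+j}\le[F]_i[X]_j$ for $i\geq0$ and $j\geq1$.
\item[(b)] $\|F(z)\|_s\le i!\,\sigma^{-i}[F]_i\|z\|_{s+\sigma}$ for $i\geq0$.
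\item[(c)] Let $X_0$ be linear and generate isometries of each space of modes. If $|t|[X]_1\le\sigma/2$, the flow $\psi_t$ of $X_0+X$ converges and $\|\psi_t(z)\|_s\le2\|z\|_{s+\sigma}$.
\item[(d)] If $\delta\,F$ is regular and $F$ has no terms of weight at most $c/\delta$, for some fixed $c>0$, then $F$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $F_n$ and $X_r$ be the summands of $[F]_i$ and $[X]_j$, and put $l=n+r-1$. The pair $(n,r)$ contributes to $(L_XF)^{(l)}$ the average of $nF^{(n)}(X^{(r)}(e_I),e_{I^c})$ over the $r$-element subsets $I\subset\{1,\dots,l\}$. Let $W_I=\sum_{a\in I}w_a$. By triangularity this quantity is bounded by
\[
F_nW^i\,X_rW_I^j/r\le F_nX_rW^{i+j-1}W_I/r.
\]
The average of $W_I$ is $rW/l$. Multiply by $l$ and sum over $n$ and $r$.

(b) Expand $z$ in modes and use $W^ie^{sW}\le i!\,\sigma^{-i}e^{(s+\sigma)W}$.

(c) Conjugating by the flow of $X_0$ gives a field $X_t$ with $[X_t]_1=[X]_1$. Its flow is the Dyson series, whose $l$-th term integrates $L_{X_{t_l}}\cdots L_{X_{t_1}}\id$ over a simplex of volume $|t|^l/l!$. Since $[\id]_0=1$, parts (a) and (b) bound that term by $(|t|[X]_1/\sigma)^l\|z\|_{s+\sigma}$. Near the origin the sum solves the differential equation, because both sides are holomorphic in $z$ and have the same series.

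(d) Let $z_\tau$ have modes $\tau^wz_{k,a}$. By regularity for the pair $s'<(s+s')/2$, the function $\tau\mapsto F(z_\tau)$ is holomorphic on $|\tau|<e^{(s-s')/2}$, with $\|F(z_\tau)\|_{s'}\le C\delta^{-1}\|z\|_s$. It vanishes at $\tau=0$ to order greater than $c/\delta$. Apply the Schwarz lemma at $\tau=1$.
\end{proof}

\begin{lemma}\label{fields}
Let $G\in\mathcal F_j$. A term of $G$ of weight $W_G$ contributes only to terms of $X_G$ of weight $W\geq W_G/2$. For $-2\le i\le j-2$,
\[
[X^L_G]_{i+2}+[X_G^\Sigma]_{i+3}\le C^{j+1}[G]_i,\qquad C=C(d).
\]
\end{lemma}

\begin{proof}
A functional derivative removes one mode, of weight $w_*$, from a term of $G$. By translation invariance, its wavevector is minus the sum of the remaining ones. Its degree is at most that of the resulting term of $X_G$, which is $j+1$ for $X^L_G$ and $|\alpha|+j+1$ in Eq.\,\eqref{moments}. Hence $w_*\le W$ and $W_G\le2W$.

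On unit modes the functional derivative is bounded by $C[G]_iW_G^iw_*$. For $X_G^L$ the norm $\|\cdot\|_0$ adds a factor $w_*$, and
\begin{align}
W_G^iw_*^2\le W_G^{i+2}\le2^jW^{i+2}.\label{wstar}
\end{align}

For $X_G^\Sigma$, insert $h=\sum_{|\beta|\le j+2}h_\beta(q)v^\beta$ in Eq.\,\eqref{moments}. Each $\beta$ yields a bounded number of products. Each product consists of $h_\beta$ and at most four further factors, which are moments or entries of $B$, joined by entries of $\Q$ and at most one derivative. Its numerical coefficient is at most $j+2$, apart from a possible factor $|\alpha|$ from $\partial_vv^\alpha$.

That factor always multiplies an undifferentiated moment of degree at least $|\alpha|-1$. Unless $|\alpha|=1$, this moment is a variable of weight at least $|\alpha|$. The derivative costs at most $Cw_*$ times the product of the weights of the further factors on which it acts. Since a unit mode has size $1/w_l$, both losses are absorbed, leaving $Cw_*$. The norm of the output adds a factor at most $W$.

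The sum over $\alpha$ is controlled by the $\ell^1$ norm of the moment that contains $v^\alpha$ or $\partial_vv^\alpha$. Each product is therefore bounded by $C(j+2)[G]_iW_G^iw_*^2W$. There are at most $(j+3)^d$ values of $\beta$ and at most $j+5$ arguments, and symmetrization does not increase the bound. Now use Eq.\,\eqref{wstar}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formal}]
We (A) expand the Hamiltonian, (B) solve Eq.\,\eqref{NF} together with the estimate
\begin{align}
[\chi_j]_{j-2}+[Z_j]_{j-2}\le C^j,\qquad C=C(d),\label{geometric}
\end{align}
and (C) compute the first terms.

(A) From Eq.\,\eqref{Gamma} and Taylor expansion of $n=(\id+\delta\xi)_*1$,
\[
H\circ\Gamma=\frac12\int\big\langle|\M(p+\nabla\theta+A)|^2\big\rangle dx+\frac12\int|E|^2dq,\qquad E=\Q\sum_{l\ge1}\frac{(-1)^l\delta^{l-1}}{l!}(\nabla\cdot)^{l-1}\xi^{\otimes l}.
\]
Say that a power series in $\delta$ has \emph{type} $a$ if its $j$-th coefficient is a linear combination of expressions of degree $j+a$, formed with products, entries of $\Q$ and at most $j$ derivatives, with numerical coefficients of total size at most $C^{j+1}$. Types add under multiplication.

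The geometric series shows that $\M$ has type $0$. Taylor's formula shows that $A$, $b$ and $E$ have type $1$. Iterating
\begin{align}
\nabla\theta=\eta+\Q\big[b-\M(\langle p\rangle+A)\big]+\Q(I-\M)\nabla\theta\label{Neumann}
\end{align}
shows that $\nabla\theta$ has type $1$, since $I-\M$ starts at order $\delta$. Hence $H\circ\Gamma=J+K+\sum_{j\geq1}\delta^jH_j$ has type $2$, and $H_j\in\mathcal F_j$.

On unit modes, the integral of an expression of degree $j+2$ with at most $j$ derivatives is bounded by $W^j/\prod_lw_l$. It vanishes unless the wavevectors sum to zero. Order the weights so that $w_1\geq w_2\geq\cdots$. There are $r\le j+2$ of them. If $r=1$ then $W=j+3$. Otherwise $w_1\le(2j+4)w_2$. In both cases $W^2\le2(j+2)^3\prod_lw_l$. So every such integral has finite norm $[\cdot]_{j-2}$, and $[H_j]_{j-2}\le C^{j+1}$.

(B) The brackets satisfy $\{\mathcal F_i,\mathcal F_j\}_L\subset\mathcal F_{i+j}$ and $\{\mathcal F_i,\mathcal F_j\}_\Sigma\subset\mathcal F_{i+j+1}$. Powers of $\delta$ in Eq.\,\eqref{NF} therefore only record the degree, and we may set $\delta=1$. By Lemma \ref{fields}, each term of a bracket involves finitely many Fourier coefficients, so the Jacobi identity extends to these series.

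Let $\mathcal V\subset\mathcal F_1$ be the span of the rotations $H_1\circ R_t$, which is finite-dimensional. For $0<\varepsilon\le1$ let $\mathfrak A$ be the Banach space of sums $F=\sum_{j\geq0}F_j$, with $F_0\in\mathbb CK$, $F_1\in\mathcal V$ and $F_j\in\mathcal F_j$, under the norm
\[
\|F\|=\sum_{j\ge1}\varepsilon^j\Big([F_j]_{j-2}+[X^L_{F_j}]_j+[X^\Sigma_{F_{j-1}}]_j\Big).
\]
We claim that $\|\{F,G\}\|\le C\|F\|\|G\|$, with $C$ independent of $\varepsilon$.

First, $\{F,G\}$ has no component in $\mathcal F_0$ or $\mathcal F_1$, because $\{K,\cdot\}_L=0$ and $\{K,K\}_\Sigma=0$. The vector field part of its norm is bounded by Lemma \ref{calculus}(a), since $X_{\{F,G\}}=dX_F\cdot X_G-dX_G\cdot X_F$. For the scalar part, write $\{F_i,G_j\}=dF_i\cdot X_{G_j}$ if $i\geq2$, or $\{F_i,G_j\}=-dG_j\cdot X_{F_i}$ if $j\geq2$, and use the same lemma.

The remaining brackets are $\{\mathcal V,\mathcal V\}_L$, $\{K,\mathcal V\}_\Sigma$ and $\{\mathcal V,\mathcal V\}_\Sigma$. They lie in $\mathcal F_2$, $\mathcal F_2$ and $\mathcal F_3$, and contain at most $2$, $2$ and $3$ derivatives respectively. Their norms are finite by (A). Bilinear maps on finite-dimensional spaces are bounded, and these three carry at least the factor $\varepsilon^2$. This proves the claim.

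Let $P=K+\sum_{j\geq1}H_j$. By (A) and Lemma \ref{fields}, $\|P\|=O(\varepsilon)$. The rotations act isometrically on $\mathfrak A$. For $U\in\mathfrak A$ with $\overline U=0$, put
\[
\chi=-\frac1{2\pi}\int_0^{2\pi}t\,U\circ R_t\,dt.
\]
Then $\overline\chi=0$, $\{J,\chi\}=U$ and $\|\chi\|\le\pi\|U\|$. With $L=\{\cdot,\chi\}$,
\[
e^L(J+P)=J+U+P+\mathcal N(U),\qquad\mathcal N(U)=\sum_{l\ge1}L^l\Big(\frac P{l!}+\frac U{(l+1)!}\Big).
\]
Equation \eqref{NF} thus amounts to
\[
U=\overline{P+\mathcal N(U)}-P-\mathcal N(U),\qquad K+\sum_jZ_j=\overline{P+\mathcal N(U)}.
\]
On the ball $\|U\|\le4\|P\|$, the map $\mathcal N$ has size $O(\|P\|^2)$ and Lipschitz constant $O(\|P\|)$. For small $\varepsilon$ the contraction principle gives a solution, and Eq.\,\eqref{geometric} follows.

The $\mathcal F_j$ component of $\mathcal N(U)$ involves only $U_1,\dots,U_{j-1}$. So the equation is also a finite recursion. This gives uniqueness and the stated form of $\chi_j$ and $Z_j$.

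(C) Equation \eqref{Neumann} gives $\nabla\theta=\eta+\delta\,\Q[D\xi(\langle p\rangle+\eta)-\frac12B\xi]+O(\delta^2)$. Substituting and integrating by parts,
\[
H_1=\int\Big(\xi\cdot\nabla\varphi_g+\eta\cdot\big(\tfrac12B\xi-\langle v\rangle\cdot\nabla\xi\big)+\tfrac12\,\xi\cdot(\xi\cdot\nabla\xi)\Big)dq.
\]
The middle term is a skew bilinear form in $(\eta,\xi)$, so it is rotation invariant. The other two are odd and average to zero. This gives $Z_1$. It also shows that the part of $\chi_1$ linear in $(\xi,\eta)$ is $-\int\eta\cdot\nabla\varphi_g\,dq$.

At the next order, $Z_2$ is the average of $H_2+\frac12\{H_1+Z_1,\chi_1\}_L$, because $\{K,\chi_1\}_\Sigma$ averages to zero. On $\Sigma$ we have $H_2=0$, and only the linear parts contribute to the bracket. This gives $Z_2|_\Sigma$.

Finally, $(\delta,\xi)\mapsto(-\delta,-\xi)$ preserves $H\circ\Gamma$, the bracket and the average. By uniqueness $Z_j(g,-\xi,\eta)=(-1)^jZ_j(g,\xi,\eta)$, so $Z_j|_\Sigma=0$ for odd $j$.
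\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We show (A) that $\Gamma$ and its inverse are regular, (B) that the truncated Hamiltonians have regular flows, (C) that the VP flow is regular, and (D) that the errors have only terms of high weight.

(A) By the Schwarz lemma it suffices to bound each map uniformly on a small ball. Use the Banach algebra norms $|a|_s=\sum_ke^{s|k|}|\hat a(k)|$, in which $\Q$ is bounded. A bound on $\|z\|_s$ gives $|m_\alpha|_s\le Ce^{-s|\alpha|}$. Conversely, such bounds control the moments in $\|\cdot\|_{s'}$ for every $s'<s$.

Three operations preserve bounds of this kind, at the price of an arbitrarily small loss $\sigma$ in $s$. The first is differentiation, since $|\partial^\gamma a|_{s-\sigma}\le\gamma!\,\sigma^{-|\gamma|}|a|_s$. The second is composition or push-forward by a map near the identity. Indeed, if each $|\zeta_i|_s\le\sigma/2$, then
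\[
a\circ(\id+\zeta)=\sum_\gamma\frac{\zeta^\gamma\partial^\gamma a}{\gamma!},\qquad(\id+\zeta)_*a=\sum_\gamma\frac{(-\partial)^\gamma(\zeta^\gamma a)}{\gamma!}
\]
both have $|\cdot|_{s-\sigma}\le2^d|a|_s$. The third is an affine change of velocity with matrix $\M$ close to $I$ and small shift $u$. Here the multinomial formula gives
\[
\big|\langle(\M p+u)^\alpha\rangle\big|_s\le C\max_i\Big(e^{-s}\sum_l|\M_{il}|_s+|u_i|_s\Big)^{|\alpha|}\le Ce^{-(s-\sigma)|\alpha|}.
\]
For small $\delta$, the series for $\M$, $A$, $b$, $E$ and the iteration \eqref{Neumann} converge by the same estimates. Thus $\Gamma$ is regular.

For the inverse, write $\det(I+\delta D\zeta)=1+\delta\,\nabla\cdot\zeta+\delta^2\mathcal D(D\zeta)$. The polynomial $\mathcal D$ has bounded coefficients, and $\mathcal D(D\zeta)$ has mean zero. Solve successively
\[
D\zeta=D\nabla\Delta^{-1}\big(\nabla\cdot E-\delta\,\mathcal D(D\zeta)\big),\quad\zeta=\Q\zeta,\qquad\text{and}\qquad\xi=-\zeta\circ(\id+\delta\xi).
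\]
After small losses in $s$, these are contractions for $D\zeta$ and for $\xi$, with constants $O(\delta)$.

For real data, $\id+\delta\zeta$ is the gradient of a convex function and pushes $n$ to $1$. Its inverse $\id+\delta\xi$ is the gradient of the Legendre transform. So $\xi$ is the field found in Proposition \ref{split}, and it remains a gradient for complex data by analytic continuation. The fields $g'$, $\nabla\theta$, $g$ and $\eta$ then follow by the three operations above. Thus $\Gamma^{-1}$ is regular.

Any finite list of real trigonometric moments satisfying the constraints is realized by some $g\in\Sigma$, since no sign is imposed on $g$. The identities of Proposition \ref{split} therefore hold as identities of series.

(B) Let $G_j$ denote $\chi_j^{\le N}$ or $Z_j^{\le N}$. By Eq.\,\eqref{geometric}, $[G_j]_{-1}\le C^jN^{j-1}$ and $[G_j]_{-2}\le C^jN^j$. Lemma \ref{fields} gives
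\[
[X^L_{G_j}]_1\le C_1^jN^{j-1},\qquad[X^\Sigma_{G_j}]_1\le C_1^jN^j,\qquad C_1=C_1(d)\geq C.
\]
Choose $c_0=1/(2C_1)$ and sum the geometric series. The result is
\[
[X_{\chi^{\le N}}]_1\le C\delta,\qquad[X_{H_*}-\delta^{-1}X_J^L]_1\le C,\qquad[H_*]_0\le C.
\]
By Lemma \ref{calculus}(b) and (c), $H_*$ and $\phi_t^*$ are regular. So are the time $\pm1$ maps $\psi_{\pm1}$ of $X_{\chi^{\le N}}$. Define
\[
\Phi=\Gamma\circ\psi_1,\qquad\Phi^{-1}=\psi_{-1}\circ\Gamma^{-1}.
\]
The cutoff commutes with $R_t$, so $\{J,H_*\}=0$.

Substitution by $\psi_1$ is the exponential of a derivation of the bracket. Hence $\Phi$ preserves the brackets of coordinate functions, as series. These are also identities of functions, because the sums defining the brackets converge absolutely. To see this, differentiate a fixed coordinate of $\Phi$ with respect to a mode $(k,a)$. By translation symmetry the result has no terms of weight below $|k|-O(1)$. Cauchy's estimate in the norm $\|\cdot\|_{s/8}$ and the proof of Lemma \ref{calculus}(d) bound it by $Ce^{s(a-|k|)/2}$ on a small $\|\cdot\|_s$-ball. On the other hand, the bracket of two coordinates of degrees $a,a'$ is at most $e^{-s(a+a')}$ times a polynomial in their weights.

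(C) Following Grenier\cite{Grenier}, we filter out the oscillation. Put $u=\Q\int vf\,dv$. In this step let $\langle\cdot\rangle$ denote the $p$-integral against $f(q,p+u(q))$, and set $\mu_\alpha=\langle p^\alpha\rangle$. Equation \eqref{VP} implies
\begin{gather*}
\partial_tE=-u/\delta,\qquad\partial_tu=E/\delta+\mathcal E,\qquad\mathcal E=\Q\big(E\,\nabla\cdot E-\nabla\cdot\langle(p+u)(p+u)\rangle+B\langle p+u\rangle\big),\\
\partial_t\mu_\alpha=-\nabla\cdot\langle(p+u)p^\alpha\rangle+\big\langle\partial_pp^\alpha\cdot\big((B-Du)(p+u)-\mathcal E\big)\big\rangle.
\end{gather*}
Regard $E$, $u$, $B$, $\mu_0-1$ and the other $\mu_\alpha$ as independent variables. Give $u$ degree one and $\mu_0-1$ degree zero, and measure $(E,u)$ in the Hermitian norm.

The terms containing $1/\delta$ generate isometries. The remaining field $X$ is triangular and independent of $\delta$. Its products have boundedly many factors and at most one derivative. A factor $|\alpha|$ occurs only with an undifferentiated moment of degree at least $|\alpha|-1$. As in Lemma \ref{fields}, the sizes $1/w_l$ of unit modes absorb both losses, so $[X]_1<\infty$. The flow of this system is regular by Lemma \ref{calculus}(c).

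The map from $y$ to the filtered variables intertwines the two vector fields. It is regular by (A), and so is the left inverse that undoes the velocity shift. Composing these three maps shows that $\phi_t$ is regular.

(D) By Lemma \ref{fields}, $X_\chi$ and $X_{\chi^{\le N}}$ agree up to weight $N/2$. So Eq.\,\eqref{NF} shows that $\mathcal R=H\circ\Phi-H_*$ has only terms of weight above $N/2$. The same lemma shows that $X_{\mathcal R}$ has only terms of weight above $N/4$. Since $\Phi$ is Poisson,
\[
X_H\circ\Phi-d\Phi\cdot X_{H_*}=d\Phi\cdot X_{\mathcal R},\qquad d\mathcal J\cdot X_H=\{J,\mathcal R\}\circ\Phi^{-1}
\]
as series. Neither has terms of weight at most $N/4$. The same is then true of $\phi_t\circ\Phi-\Phi\circ\phi_t^*$.

After multiplication by $\delta$, these three errors and $\mathcal R$ are regular, by (A)--(C) and Cauchy's estimate. Lemma \ref{calculus}(d) shows that they are negligible.

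The momentum map statement holds because $\delta\,J$ generates $R_t$ under the bracket \eqref{product}. The final assertion is (ii) restricted to $\Sigma$, which $\phi_t^*$ preserves.
\end{proof}

\begin{remark}
The flows above act on moment sequences, but for nonnegative data they are the usual kinetic flows. Along a real trajectory, the moments solve a linear equation $\partial_tf+\{f,h_t\}_0=0$, with $h_t$ analytic in $q$ and polynomial in $v$. A moment sequence of finite norm acts continuously on functions holomorphic near $\T^d$ times the closed unit polydisc. Testing against functions $e^{ik\cdot q}v^\alpha$ transported along characteristics shows that the moments are, for a short time, those of the transported distribution. A nonnegative distribution with bounded moments is supported in $|v_i|\le1$, so this step can be repeated.
\end{remark}

\begin{proof}[Proof of Proposition \ref{sharp}]
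Let $\varepsilon$ denote the supremum, and let $L$ be the linearization of $X_H$ at the origin. We show (A) that $L$ has a left eigenvector, up to an error $O(\varepsilon)$, at each nonzero wavevector, and (B) that this forces $\varepsilon\geq e^{-C/\delta}$.

(A) Let $\Phi'$, $\Psi'$ and $Y'$ be the derivatives at the origin of $\Phi$, $\Phi^{-1}$ and $Y$. They preserve wavevectors. By Cauchy's estimate, $\mathcal R'=L\Phi'-\Phi'Y'$ satisfies $\|\mathcal R'z\|_{s'}\le\varepsilon\rho^{-1}\|z\|_s$.

Restrict to the wavevector $k=k_1\mathsf e$, where $\mathsf e=(1,0,\dots,0)$ and $k_1>0$. The pair $(\hat\xi(k),\hat\eta(k))$ ranges over a two-dimensional space. Because $Y$ is tangent to $\Sigma$, the $(\xi,\eta)$ component of $Y'z$ depends only on this pair. So there are a linear form $\ell_0$ of norm one in this pair, and a number $\lambda\in\mathbb C$, with $\ell_0Y'=\lambda\ell_0$.

Put $\ell=\ell_0\Psi'$. Then $\ell(L-\lambda)=\ell\mathcal R'\Psi'$, and regularity gives
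\begin{align}
|\ell(L-\lambda)y|\le C\varepsilon\|y\|_{2s}.\label{quasi}
\end{align}
Choose a $(\xi,\eta)$ mode $z_*$ with $|z_*|=\ell_0z_*=1$, and let $y_*=\Phi'z_*$. Then
\[
\ell y_*=1,\qquad\|y_*\|_{4s}\le C\|z_*\|_{5s}\le Ce^{6sk_1}.
\]

(B) Take $k_1=\lceil\Lambda/\delta\rceil$, with $\Lambda$ fixed below. At this wavevector use the coordinates $x_0=i\delta k_1\hat E_1$ and $x_\alpha=\hat M_\alpha$. Linearizing the moments of Eq.\,\eqref{VP} gives $L=-ik_1(\mathsf S+\mathsf T)$, where
\[
(\mathsf Sx)_\alpha=x_{\alpha+\mathsf e},\qquad(\mathsf Tx)_{\mathsf e}=(\delta k_1)^{-2}x_0,\qquad(\mathsf Tx)_\alpha=0\quad(\alpha\neq\mathsf e).
\]
In the norm $\sum_\alpha e^{\sigma|\alpha|}|x_\alpha|$, the shift $\mathsf S$ has norm $e^{-\sigma}$ and has a right inverse of norm $e^\sigma$. By a Neumann series, whenever $|\mu|\neq e^{-\sigma}$ the operator $\mathsf S-\mu$ has a right inverse of norm at most $\big||\mu|-e^{-\sigma}\big|^{-1}$.

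Apply this with $\mu=i\lambda/k_1$. For one of the two choices $\sigma\in\{3s,4s\}$, the bound is at most $2/(e^{-3s}-e^{-4s})$. Since $\|\mathsf T\|\le e^{4s}\Lambda^{-2}$, we may fix $\Lambda=\Lambda(s)$ so large that $\mathsf S+\mathsf T-\mu$ has a right inverse of at most twice that norm.

Hence $(L-\lambda)y=y_*$ has a solution with $\|y\|_{2s}\le C\|y_*\|_{4s}$. Equation \eqref{quasi} now reads $1\le C\varepsilon e^{6sk_1}$, which is the claim.
\end{proof}

\section{Discussion}

The bracket found in Ref.\,\onlinecite{BKMTT} at $\delta=0$ needs no correction at any order. A finite Debye length changes only the Hamiltonian and the map from reduced variables to the physical distribution. The first correction in Eq.\,\eqref{slowH} is \emph{minus} the electrostatic energy, because the work done by the plasma stresses on the displacement $\delta\,\xi$ is twice the energy stored in the field. The second factor of phase space carries the Langmuir waves. To leading order $\xi=-E$ and $\eta=\Q\int vf\,dv$, so the momentum map $\delta\,\mathcal J$ is wave energy divided by plasma frequency.

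The cutoff at weight $c_0/\delta$ has a physical meaning. Below it, Langmuir waves travel faster than every particle. At the wavenumber used in Proposition \ref{sharp}, their phase speed $1/(\delta k_1)$ lies within the range of particle velocities allowed by the norm, and the waves can no longer be separated from streaming particles. Analytic data have amplitude $e^{-O(1/\delta)}$ at such wavenumbers, which accounts for both bounds. The cutoff is also what gives the reduced model a flow. Truncations of Eq.\,\eqref{slowH} without it are Hamiltonian, but no well-posedness is claimed for them.

Some limits of the results should be stated. The constants in the two exponents have not been matched. The exponential estimates require bounded velocities, so for Maxwellian tails only Propositions \ref{split} and \ref{formal} apply. The comparison of trajectories holds on a time interval independent of $\delta$, whereas the bound on the drift of $\mathcal J$ holds for as long as the solution stays in the analytic ball. The normal form relies on a uniform plasma frequency, and so does not extend directly to mobile ions. Domains with boundary remain untreated.

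\end{document}
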